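\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\E{\mathsf E}
\def\cE{\mathcal E}
\def\cT{\mathcal T}
\def\cC{\mathcal C}
\def\ve{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{Hzero}{Assumption (H0)}
\newtheorem*{Hone}{Assumption (H1)}
\newtheorem*{Htwo}{Assumption (H2)}
\numberwithin{equation}{section}

\begin{document}
\title[BSDEs with singular space-time drivers]{Backward stochastic differential equations with singular space-time drivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study scalar backward stochastic differential equations (BSDEs) whose generator contains a term $g(Y_r)\zeta(r,W_r)$, where $W$ is a Brownian motion and $\zeta$ is a noise of parabolic regularity $\alpha_*-2$, $\alpha_*\in(0,1]$. This is the whole subcritical range in which the associated stochastic PDE needs renormalization, and it includes space-time white noise. The terminal value may depend on the entire path of $W$.

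For terminal values of regularity $\theta>1-\alpha_*$, and in particular for all bounded Lipschitz functionals, we prove that the renormalized BSDEs converge. This holds pathwise on a short time interval. If $g>0$ and the law of the noise is quasi-invariant under constant shifts, it holds almost surely on every time interval. The pathwise theorem is sharp: for almost every realization of the noise, uniqueness fails at once for some terminal value of any regularity $\theta<1-\alpha_*$, and fails after a positive time for some terminal value of regularity $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$. Let $\zeta$ be a random distribution on $\R\times\mathbb T^d$, independent of $W$, whose parabolic regularity is just below $\alpha_*-2$ for some $\alpha_*\in(0,1]$. For coefficients $f,b,g\in C_b^\infty$ and a bounded functional $\xi$ of the path of $W$, consider the scalar BSDE
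\begin{equation}\label{e:BSDE}
Y_t=\xi+\int_t^T\big(f(Y_r)+b(Y_r)\cdot Z_r+g(Y_r)\zeta(r,W_r)\big)dr-\int_t^TZ_r\,dW_r .
\end{equation}
Space-time white noise is the case $d=1$, $\alpha_*=1/2$. The Markovian counterpart of \eqref{e:BSDE} is the singular stochastic PDE (SPDE)
\begin{equation}\label{e:SPDE}
-\partial_tv=\tfrac12\Delta v+f(v)+b(v)\cdot\nabla v+g(v)\zeta .
\end{equation}
Both equations have to be renormalized. The generator is replaced by
\begin{equation}\label{e:F}
F_\ve(t,x,y,z)=f(y)+b(y)\cdot z+g(y)\zeta_\ve(t,x)-\mathfrak c_\ve(y,z),
\end{equation}
where $\zeta_\ve$ is a mollification of $\zeta$ and $\mathfrak c_\ve$ is the deterministic counterterm of \eqref{e:SPDE}. We call \eqref{e:BSDE} \emph{well posed} if the resulting solutions $Y^\ve$ converge, with the same limit for all uniform approximations of $\xi$. The limit is then given by a formula involving only the solution map of \eqref{e:SPDE} (Definition~\ref{d:wp}). We prove the following results.

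\begin{itemize}
\item For every uniformly continuous $\xi$, the possible limits lie between a minimal and a maximal solution, and these agree for generic $\xi$. For $\xi=\phi(W_T)$ both equal $v(t,W_t)$, which is the nonlinear Feynman--Kac formula (Theorem~\ref{t:ext}).
\item If $\xi$ is $\theta$-regular with $\theta>1-\alpha_*$, then \eqref{e:BSDE} is pathwise well posed on a short time interval, with Lipschitz dependence on $\xi$ (Theorem~\ref{t:loc}). The class of $\theta$-regular functionals is defined in Section~\ref{s:not}. It contains all bounded functionals that are $\theta$-H\"older for the uniform norm.
\item For each such $\xi$, the equation is almost surely well posed on all of $[0,T]$, provided that $g>0$ and that constant shifts of the noise preserve its null sets (Theorem~\ref{t:glob}).
\item In Theorem~\ref{t:loc}, the exponent $1-\alpha_*$ cannot be lowered and the restriction to short times cannot be removed (Theorem~\ref{t:sharp}). This is proved for space-time white noise, and for a Gaussian noise of each regularity $\alpha_*\in(0,1)$ when $d\ge2$.
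\end{itemize}

\subsection{Motivations and literature review}

Since the work of Pardoux--Peng \cite{PP90,PP92}, BSDEs have served two purposes. They represent solutions of semilinear PDEs, and they extend these PDEs to data that depend on a whole path. Our motivation is to obtain this extension for singular SPDEs.

(a) \emph{BSDEs with irregular drivers.} Drivers that are rough in time only were treated by Diehl--Friz \cite{DF}, who define the solution by smooth approximation as we do, by Diehl--Zhang \cite{DZ}, and by Friz--Song--Zhang--Zhang \cite{FSZZ}. Martingale drivers lead to backward doubly stochastic equations \cite{PP94,SSZ}. Song--Zhang--Zhang \cite{SZZ1,SZZ2} solved BSDEs containing a nonlinear Young integral $\int g(Y_r)\eta(dr,X_r)$. Their driver $\eta$ is H\"older continuous in time with exponent above $1/2$. Thus $\zeta=\partial_t\eta$ has regularity above $-1$ and no renormalization occurs. They name the nonlinear parabolic Anderson model, Burgers-type equations and the KPZ equation as motivating examples, and note that well-posedness is unresolved for space-time white noise \cite[Section~1.1]{SZZ1}. This question is our starting point.

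(b) \emph{Singular SPDEs.} The theory of regularity structures \cite{Hai,BHZ,CH,BCCH} solves \eqref{e:SPDE} locally throughout the subcritical regime; see \cite{HP} for white noise. Global bounds were obtained recently by Esquivel--Schwarzfischer \cite{ES} and Sauer--Steele \cite{SS}. The KPZ equation has probabilistic representations by mollified BSDEs \cite{AB} and by stochastic control \cite{GP}. Markovian BSDEs with a distributional drift were studied by Issoglio--Russo \cite{IR}. Closest to our work, Becherer--Perkowski--Sun--Villanueva Mariz \cite{BPSV} treat enhanced drifts of regularity above $-2/3$. There the singular term is linear and is absorbed into a forward diffusion that does not depend on the solution. To our knowledge, no earlier result covers path-dependent data together with a nonlinear renormalized product $g(Y)\zeta$.

Passing from \eqref{e:SPDE} to \eqref{e:BSDE} raises three difficulties.

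(i) The component $Z$ does not survive as a process. Already for $g\equiv1$ and $f=b=\xi=0$, the mean square of $Z^\ve$ diverges. Hence there is no fixed point problem for the pair $(Y,Z)$, and our results concern $Y$.

(ii) If $\xi$ depends on the path through a grid of mesh $h$, one can compute $Y$ by solving \eqref{e:SPDE} repeatedly, as in Peng's construction of nonlinear expectations \cite{Peng}. The Lipschitz constant that this gives is $\exp(Ch^{\alpha/2-1})$, for any $\alpha<\alpha_*$. It is far too large to let $h\to0$.

(iii) This loss reflects a true instability. The derivative of $Y$ with respect to $\xi$ is a polymer measure whose inverse temperature is $g'(Y)$. Such measures are singular with respect to Wiener measure \cite{AKQ,CC}, and mutually singular at different temperatures \cite{GGH}. A terminal value can therefore read the value of $Y$ from the fine structure of the path and feed it back into the equation.

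The main point of the paper is to measure this feedback. We use the solutions of \eqref{e:SPDE} with constant terminal values as coordinates. This is a Doss--Sussmann type transformation, as in \cite{DF}, and the same solutions are used in \cite{ES,SS}. In these coordinates, a perturbation of $\xi$ of size $\delta$ at mesh $h$ changes the Lipschitz constant by only about $\delta h^{(\alpha_*-1)/2}$. The proof requires a bound on a square function of the derivative, which is propagated from one scale to the next. The counterexamples show that the exponent is exact: the feedback can be made to follow an inviscid Burgers equation until just before its shock time.

Our setting is narrower than that of \cite{SZZ1} in other respects. The equation is scalar, the forward process is a Brownian motion, the noise is periodic in space, and only the terminal value depends on the past of the path.

Section~\ref{s:flow} contains the estimates for the Markovian equation. Extremal solutions are constructed in Section~\ref{s:ext}. Well-posedness is proved in Section~\ref{s:wp} and the counterexamples are built in Section~\ref{s:sharp}. Regularity structures are used only in Appendix~\ref{s:app}.

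\subsection{Notations}\label{s:not}

\begin{itemize}
\item \emph{Functions.} We write $C_b=C_b(\R^d)$, and $\|\cdot\|$ for uniform norms and operator norms. The $k$-th Fr\'echet derivative is $D^k$. The heat semigroup $e^{t\Delta/2}$ is $P_t$ and its kernel is $p_t$. Constants $C$, and those implied by $O(\cdot)$, may change from line to line and do not depend on $\ve$.

\item \emph{Interpolation.} Let $\varphi$ be smooth on a fixed cube, with $|\varphi|\le\varrho\le1$. Then $|\partial^j\varphi|\le C\varrho^{1-\nu}$ for all $j$ and $\nu>0$, where $C$ depends on $j$, $\nu$ and bounds for finitely many derivatives of $\varphi$. This Landau--Kolmogorov inequality is what we mean by interpolation.

\item \emph{Paths and grids.} Let $\Omega=C([0,T];\R^d)$, with canonical process $W$. Under $\mathbb P_{s,\omega}$, the process $W$ equals $\omega$ on $[0,s]$ and continues as a Brownian motion. Put $h_n=2^{-n}T$ and $\D_n=h_n\mathbb Z\cap[0,T]$. Given $s<T$, the \emph{grid of level $n$} is $s=t_0<\dots<t_m=T$, where $\{t_1,\dots,t_m\}=\D_n\cap(s,T]$. A \emph{cylinder functional of level $n$} is a bounded continuous function of $x_j=W_{t_j}$, $1\le j\le m$. The map $\pi_n$ leaves a path unchanged on $[0,s]$ and replaces it on $[s,T]$ by its polygonal interpolation along this grid. We set $\xi_n=\xi\circ\pi_n$. If $\xi$ is bounded and continuous, this is a cylinder functional once $(s,\omega)$ is fixed.

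\item \emph{Terminal values.} Let $UC_b$ be the space of bounded uniformly continuous functions on $\Omega$. For $\theta\in(0,1]$, we call $\xi\in UC_b$ \emph{$\theta$-regular} with constant $L$ if, for all $n\ge0$,
\begin{equation}\label{e:reg}
|\xi(\omega)-\xi(\omega')|\le L\big(\sqrt{h_n}+\|\omega-\omega'\|\big)^\theta\quad\text{whenever }\omega=\omega'\text{ on }\D_n .
\end{equation}
For example, bounded Lipschitz functions of the running maximum, the time average and finitely many values of the path are $1$-regular.
\end{itemize}

\section{The Markovian flow}\label{s:flow}

\subsection{Assumptions}

Let $\ve$ run through a sequence tending to $0$. Consider generators $F_\ve=F^0_\ve(t,x,y)+F^1_\ve(y)\cdot z$ with $F_\ve^0,F^1_\ve\in C_b^\infty$. For $\phi\in C_b$ put $S^\ve_{s,t}\phi=v(s,\cdot)$, where $v$ is the bounded solution of
\begin{equation}\label{e:PDE}
-\partial_rv=\tfrac12\Delta v+F_\ve(r,x,v,\nabla v),\qquad v(t,\cdot)=\phi .
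\end{equation}
Theorems~\ref{t:ext} and \ref{t:loc} use only the following deterministic assumption.

\begin{Hzero}
There are $\alpha\in(0,1)$ and smooth maps $S^0_{s,t}:C_b\to C_b$ such that $\|S^\ve_{s,t}\phi-S^0_{s,t}\phi\|\to0$ for every $\phi$. Moreover, for all $M>0$ and $k\ge0$ there is $C$ such that
\begin{equation}\label{e:H0}
\|D^k(S^\ve_{s,t}-P_{t-s})(\phi)\|\le C(t-s)^{\alpha/2}\qquad(\ve\ge0,\ 0\le s<t\le T,\ \|\phi\|\le M).
\end{equation}
\end{Hzero}

The maps $S^\ve_{s,t}$ are monotone and satisfy $S^\ve_{s,r}S^\ve_{r,t}=S^\ve_{s,t}$. Both properties pass to $\ve=0$. Our assumption on the noise is the usual input for solving \eqref{e:SPDE}.

\begin{Hone}
The noise $\zeta$ is centered and stationary, and $\zeta_\ve$ is its convolution with a parabolically rescaled mollifier supported in the unit ball. Give the noise the degree $\alpha-2$, with $\alpha<\alpha_*$ sufficiently close to $\alpha_*$. For all such $\alpha$, the BPHZ models \cite{BHZ} of $\zeta_\ve$ for the time reversal of \eqref{e:SPDE} converge in probability, and the limit does not depend on the mollifier.
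\end{Hone}

\begin{example}\label{x:noise}
Let $\alpha_*\in(0,1)$ satisfy $\mathsf s:=\alpha_*-1+d/2\ge0$. Let $\zeta$ be the centered Gaussian noise on $\R\times\mathbb T^d$ with spectral density $(1+k_0^2+|k|^4)^{-\mathsf s/2}$, where $k_0$ is the time frequency. Its Cameron--Martin space is the parabolic Sobolev space of order $\mathsf s$. For $d=1$ and $\alpha_*=1/2$ it is space-time white noise. Assumption (H1) holds by the BPHZ theorem \cite{CH,HS}; note that all trees other than the noise have degree at least $2\alpha-2>-(d+2)/2$.
\end{example}

\begin{proposition}\label{p:H0}
Assume (H1). Every sequence $\ve\to0$ has a subsequence along which, almost surely, the generators \eqref{e:F} satisfy (H0) for all $\alpha<\alpha_*$. The limit $S^0$ is the solution map of \eqref{e:SPDE}.
\end{proposition}

This follows from known results; see Appendix~\ref{s:app}. In the rest of this section we assume (H0), fix $\ve\ge0$ and drop it from the notation. Constants may depend on a bound for $\|\phi\|$.

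\subsection{Localization of the derivatives}

The bound \eqref{e:H0} involves uniform norms, whereas martingale arguments require local $L^2$ norms. We show that positivity and the flow property convert the former into the latter.

\begin{lemma}\label{l:tail}
The operator $DS_{s,t}(\phi)$ is given by a positive kernel $K(x,dy)$, and with $h=t-s$,
\[
K(x,\{|y-x|>R\})\le C\exp\big(-R^2/(Ch)\big).
\]
\end{lemma}

\begin{proof}
The second derivatives are bounded, so $DS^\ve(\phi)\chi\to DS^0(\phi)\chi$. We may therefore assume $\ve>0$. Then $K_r:=DS_{r,t}(\phi)$ is the solution operator of the linearization of \eqref{e:PDE}. This equation has a bounded drift and a potential bounded by $C_\ve(t-r)^{-1/2}$, so the maximum principle applies.

Let $h$ be so small that $\|K_r-P_{t-r}\|\le1/10$ on $[s,t]$. Let $\vartheta_z\in C_b$ take values in $[0,1]$, vanish on $B(z,A\sqrt h)$ and equal $1$ outside $B(z,2A\sqrt h)$. For a large dimensional constant $A$, we have $K_r\vartheta_z(z)\le1/5$, and $K_r\vartheta_z\ge4/5$ on $\partial B(z,3A\sqrt h)$. Let $0\le\chi\le1$ vanish on $B(x,R)$, and let $m(\varrho)$ be the supremum of $K_r\chi$ over $[s,t]\times B(x,\varrho)$. Compare $K_r\chi$ with $\frac54m(\varrho+3A\sqrt h)K_r\vartheta_z$ in $[s,t]\times B(z,3A\sqrt h)$. This gives
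\[
m(\varrho)\le\tfrac14m(\varrho+3A\sqrt h)\qquad\text{if }\varrho+3A\sqrt h\le R .
\]
Hence $K$ has exponential tails at scale $\sqrt h$, and $\int e^{\lambda\cdot(y-x)}K(x,dy)\le C$ when $(1+|\lambda|^2)h\le1/C$. For general $h$ and $\lambda$, split $[s,t]$ into $O(1+|\lambda|^2h)$ such intervals. The integral is then at most $Ce^{C|\lambda|^2h}$, and Chebyshev's inequality concludes the proof.
\end{proof}

\begin{remark}\label{r:cont}
It follows that $|S_{s,t}\phi(x)-S_{s,t}\phi'(x)|\le C\sup_{B(x,R)}|\phi-\phi'|+Ce^{-R^2/(Ch)}$. Hence $S^\ve_{s,t}\phi^\ve\to S^0_{s,t}\phi$ locally uniformly whenever $\phi^\ve\to\phi$ boundedly and locally uniformly. Also, $S_{s,t}\phi(x)$ is jointly continuous in $(s,x)$, since it differs from $P_{r-s}S_{r,t}\phi(x)$ by $O((r-s)^{\alpha/2})$ for $s\le r\le t$.
\end{remark}

For a point $x$ and a step length $h$, define the local norms
\[
|\chi|_p=\big(P_h|\chi|^p(x)+h^{10}\|\chi\|^p\big)^{1/p},\qquad p=1,2 .
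\]
They satisfy $|\chi\psi|_1\le|\chi|_2|\psi|_2$ and $|\chi|_1\le C|\chi|_2$.

\begin{lemma}\label{l:loc}
Let $0<\beta<\alpha/2$, $k\ge1$ and $h=t-s$. At the point $x$,
\begin{align}
|D^k(S_{s,t}-P_h)(\phi)[\chi,\psi_2,\dots,\psi_k]|&\le Ch^\beta|\chi|_1\|\psi_2\|\cdots\|\psi_k\|,\label{e:loc1}\\
|D^2S_{s,t}(\phi)[\chi,\psi]|&\le Ch^\beta|\chi|_2|\psi|_2 .\label{e:loc2}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $h$ is small. Since $\beta<\alpha/2$ is arbitrary, we may lose arbitrarily small powers of $h$.

\textbf{Step 1.} We prove \eqref{e:loc1} for $k=1$. First let $h^{10}\le\chi\le2$, and put $\chi_r=P_r\chi$. Hamilton's inequality \cite{Ham} states that $r|\nabla\log\chi_r|^2\le2\log(\|\chi\|/\chi_r)$, and the right side is $O(|\log h|)$. For small $\nu>0$ define
\[
r_0=h,\quad\ell_j=r_j^{1+\nu},\quad r_{j+1}=r_j-\ell_j,\quad K_j=DS_{t-r_j,t-r_{j+1}}(S_{t-r_{j+1},t}\phi).
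\]
On the ball $B(z,r_j^{1/2+\nu/4})$, the function $\chi_{r_{j+1}}$ is within a factor $2$ of its value at $z$. By Lemma~\ref{l:tail}, the kernels $K_j$ and $P_{\ell_j}$ started at $z$ give the complement of this ball a mass of at most $C\exp(-r_j^{-\nu/2}/C)\le C\ell_jh^{10}$. By \eqref{e:H0}, these kernels differ by $O(\ell_j^{\alpha/2})$ in total variation. Hence
\[
|K_j\chi_{r_{j+1}}-\chi_{r_j}|\le C\ell_j^{\alpha/2}\chi_{r_j}\quad\text{on }\R^d .
\]
Moreover $\sum_j\ell_j^{\alpha/2}\le\int_0^hr^{-(1+\nu)(1-\alpha/2)}dr\le Ch^\beta$ for small $\nu$. We compose these bounds using positivity. By \eqref{e:H0}, the error from the remaining interval $[t-r_j,t]$ vanishes as $j\to\infty$. Thus $|(DS_{s,t}(\phi)-P_h)\chi|\le Ch^\beta P_h\chi$. For general $\chi$ with $\|\chi\|=1$, apply this to $\chi^\pm+h^{10}$ and subtract.

\textbf{Step 2.} Let $\|\chi\|=\|\psi_j\|=1$. On the unit cube, the function $\lambda\mapsto(DS_{s,t}(\phi+\sum\lambda_j\psi_j)-P_h)\chi(x)$ has bounded derivatives of all orders. It is bounded by $Ch^\beta|\chi|_1$, and $h^\beta|\chi|_1\ge h^{11}$. Interpolation gives \eqref{e:loc1}.

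\textbf{Step 3.} Let $\|\chi\|=\|\psi\|=1$. Let $\chi^{(i)}$ be the difference of the truncations of $\chi$ at the levels $\pm2^{-i}$ and $\pm2^{-i-1}$. Stop when $2^{-i}\le h^5$, and let the last piece be the remaining truncation. There are $O(|\log h|)$ pieces, and Chebyshev's inequality gives $\|\chi^{(i)}\|\,|\chi^{(i)}|_1\le C|\chi|_2^2$. Split $\psi$ in the same way. By \eqref{e:loc1} and symmetry,
\[
|D^2S_{s,t}(\phi)[\chi^{(i)},\psi^{(j)}]|\le Ch^\beta\min\big(|\chi^{(i)}|_1\|\psi^{(j)}\|,\|\chi^{(i)}\|\,|\psi^{(j)}|_1\big)\le Ch^\beta|\chi|_2|\psi|_2 .
\]
Summing over $i$ and $j$ proves \eqref{e:loc2}.
\end{proof}

\subsection{A change of coordinates}

Fix $M>0$ and $0<\beta<\alpha/2$. For constants $|c|\le M+2$ put $u(t,x,c)=(S_{t,T}c)(x)$. By \eqref{e:H0} and the chain rule, each $v_t=\partial_c^ku(t,\cdot,c)$ satisfies $\|v_s-P_{t-s}v_t\|\le C(t-s)^{\alpha/2}$. With $r_j=s+2^{-j}(T-s)$ we have
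\[
v_s=v_T+\sum_{j\ge0}P_{r_{j+1}-s}\big(v_{r_{j+1}}-P_{r_j-r_{j+1}}v_{r_j}\big).
\]
The $j$-th term is $O((r_j-s)^{\alpha/2})$ and its gradient is $O((r_j-s)^{(\alpha-1)/2})$. Therefore
\begin{equation}\label{e:Hol}
|\partial_c^ku(t,y,c)-\partial_c^ku(s,x,c)|\le C\big(|t-s|+|y-x|^2\big)^{\alpha/2}.
\end{equation}
In particular $\partial_c^k(u-c)=O(\tau^\beta)$ on $[T-\tau,T]$. Take $\tau\le1$ so small that $3/4\le\partial_cu\le5/4$ there. For $T-\tau\le s<t\le T$ and $\|\phi\|\le M+1$, define $\cT\phi=\cT_{s,t}\phi$ by
\[
u(s,x,\cT\phi(x))=S_{s,t}\big[u(t,\cdot,\phi(\cdot))\big](x).
\]
By monotonicity this is possible, and $\inf\phi\le\cT\phi\le\sup\phi$. The maps $\cT_{s,t}$ form a monotone flow that \emph{fixes the constants}. This last property is the source of the factor $\sigma$ in part (c) below.

\begin{lemma}\label{l:T}
All derivatives of $\cT$ are bounded, and $\kappa=D\cT(\phi)$ is a positive kernel. Fix $x$ and put $h=t-s$, $c=\cT\phi(x)$, $\sigma=|\phi-c|_2$ and $\rho=h^\beta+\tau^\beta\sigma$. At the point $x$, with $D^2\cT=D^2\cT(\phi)$ and with $C$ independent of $\tau$:
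\begin{itemize}
\item[(a)] $|\kappa\chi-P_h\chi|\le C\tau^\beta|\chi|_1$;
\item[(b)] $|D^2\cT[\psi,\chi]|\le C\tau^\beta|\psi|_2|\chi|_2$ and $|\kappa(\phi-c)|\le C\tau^\beta\sigma^2$;
\item[(c)] $|\kappa1-1|+|D^2\cT[1,1]|\le C\rho\sigma$;
\item[(d)] $|D^2\cT[1,\chi]|\le C\rho|\chi|_2$;
\item[(e)] for constants $w$, the kernels $\kappa^w=D\cT(w)$ satisfy $\kappa^w1=1$ and $|\partial_w^2\kappa^w\chi|\le Ch^\beta\|\chi\|$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion follows from the chain rule. Put $U=u(s,x,\cdot)$, and write $P$ for $P_h$ evaluated at $x$. Then $U(\cT\phi(x))=P[U(\phi)]+R(\phi)$, where
\[
R(\phi)=P[u(t,\cdot,\phi)-U(\phi)]+(S_{s,t}-P_h)[u(t,\cdot,\phi)](x).
\]
The derivatives of $R$ obey the bounds \eqref{e:loc1} and \eqref{e:loc2}. For the second term this is the chain rule. For the first term, use \eqref{e:Hol} on $B(x,h^{\beta/\alpha})$ and the Gaussian tail outside this ball. Differentiation gives
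\begin{align}
U'(c)\kappa\chi&=P[U'(\phi)\chi]+DR(\phi)\chi,\label{e:d1}\\
U'(c)D^2\cT[\psi,\chi]&=P[U''(\phi)\psi\chi]-U''(c)\,\kappa\psi\,\kappa\chi+D^2R(\phi)[\psi,\chi].\label{e:d2}
\end{align}
Recall that $U'-1$ and the higher derivatives of $U$ are $O(\tau^\beta)$. So \eqref{e:d1} yields (a), (e) and
\begin{equation}\label{e:d3}
|\kappa\chi-P\chi|\le C\rho|\chi|_2 .
\end{equation}
The first bound in (b) follows from \eqref{e:d2}. The second is Taylor's formula for $\cT(c)-\cT(\phi)$, which vanishes at $x$.

By (b) and \eqref{e:d3}, $|P(\phi-c)|\le C\rho\sigma$. Hence $P[U^{(k)}(\phi)]=U^{(k)}(c)+O(\rho\sigma)$ for $k=1,2$. Since $R$ vanishes on constants,
\[
D^kR(\phi)[1,\dots,1]=\big(D^kR(\phi)-D^kR(c)\big)[1,\dots,1]=O(h^\beta\sigma).
\]
Inserting these two facts in \eqref{e:d1} and \eqref{e:d2} proves (c). Finally, take $\psi=1$ in \eqref{e:d2}. Both $P[U''(\phi)\chi]$ and $U''(c)\kappa1\,\kappa\chi$ equal $U''(c)P\chi+O(\rho|\chi|_2)$, which proves (d).
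\end{proof}

\section{Extremal solutions and the Feynman--Kac formula}\label{s:ext}

Assume (H0). For $\ve>0$ and bounded Borel $\xi$, the BSDE
\[
Y_t=\xi+\int_t^TF_\ve(r,W_r,Y_r,Z_r)dr-\int_t^TZ_r\,dW_r,\qquad t\in[s,T],
\]
has a unique bounded solution under $\mathbb P_{s,\omega}$. It is monotone in $\xi$, and stable under bounded pointwise convergence of $\xi$ \cite{Kob}. We denote its initial value by $\cE^\ve_s[\xi](\omega)$.

For a cylinder functional $\phi_m$, It\^o's formula gives $\cE^\ve_s[\phi_m](\omega)=\phi_0(\omega_s)$, where
\begin{equation}\label{e:rec}
\phi_j(x_0,\dots,x_j)=S^\ve_{t_j,t_{j+1}}\big[\phi_{j+1}(x_0,\dots,x_j,\cdot)\big](x_j).
\end{equation}
For $\ve=0$ we take this recursion as the definition of $\cE^0_s$. By the flow property, the result does not change when the grid is refined. By comparison with constants, $\|\phi_j\|$ is bounded in terms of $\|\phi_m\|$ alone. By Remark~\ref{r:cont}, the $\phi_j$ are continuous and $\cE^\ve_s[\phi_m]\to\cE^0_s[\phi_m]$.

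\begin{definition}\label{d:wp}
The maximal and minimal solutions with terminal value $\xi\in UC_b$ are
\[
\overline Y_s[\xi](\omega)=\lim_{\delta\downarrow0}\limsup_{n\to\infty}\cE^0_s[\xi_n+\delta](\omega),\qquad
\underline Y_s[\xi](\omega)=\lim_{\delta\downarrow0}\liminf_{n\to\infty}\cE^0_s[\xi_n-\delta](\omega).
\]
The BSDE is \emph{well posed at $(s,\omega)$} if they agree. Their common value is then denoted by $Y_s(\omega)$.
\end{definition}

This definition involves no mollification. Part (i) of the next theorem shows that it agrees with the notion used in the introduction.

\begin{theorem}\label{t:ext}
Assume (H0), and fix $\xi\in UC_b$, $s<T$ and $\omega\in\Omega$.
\begin{itemize}
\item[(i)] Let $(\xi^\ve)$ range over all sequences of bounded Borel functionals with $\|\xi^\ve-\xi\|\to0$. The limit points of $\cE^\ve_s[\xi^\ve](\omega)$ form exactly the interval $[\underline Y_s[\xi](\omega),\overline Y_s[\xi](\omega)]$.
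\item[(ii)] We have $\overline Y_s[\xi]\le\underline Y_s[\xi+c]$ for $c>0$. Hence the BSDE with terminal value $\xi+c$ is well posed at $(s,\omega)$ for all but countably many $c\in\R$.
\item[(iii)] If $\xi=\phi(W_T)$, the BSDE is well posed and $Y_s(\omega)=S^0_{s,T}\phi(\omega_s)$.
\end{itemize}
\end{theorem}

\begin{proof}
We omit $s$ and $\omega$, and put $\gamma=\alpha/8$. Choose cylinder functionals $\psi_k$ of level $k$ with values in $[0,1]$ as follows: $\psi_k=0$ if all increments on the grid are at most $h_k^\gamma$, and $\psi_k=1$ if one of them exceeds $2h_k^\gamma$. Put $\Psi_n=\sup_{k\ge n}\psi_k$. On $\{\Psi_n<1\}$ we have $\|W-\pi_nW\|\le Ch_n^\gamma$. Thus
\[
|\xi-\xi_n|\le\delta_n+2\|\xi\|\Psi_n\qquad\text{for some }\delta_n\to0 .
\]

By \eqref{e:rec}, the derivative of $\cE^\ve$ at a bounded cylinder functional of level $k$ is a product of at most $2^k$ kernels. Each has mass at most $1+Ch_k^{\alpha/2}$ and satisfies Lemma~\ref{l:tail}. The integral of $\psi_k$ against this product is therefore at most
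\[
C2^k\exp\big(Ch_k^{\alpha/2-1}-h_k^{2\gamma-1}/C\big),
\]
which is summable in $k$. Build $\max_{n\le j\le k}\psi_j$ one level at a time, and let $k\to\infty$ with $\ve>0$ fixed. We obtain numbers $\varrho_n\to0$, independent of $\ve$, such that for $c$ in a bounded set,
\[
\cE^\ve[\xi_n+c-\delta_n]-\varrho_n\le\cE^\ve[\xi+c]\le\cE^\ve[\xi_n+c+\delta_n]+\varrho_n .
\]
Let $\ve\to0$ and then $n\to\infty$. For $c<c'<c''$ this gives
\begin{equation}\label{e:sand}
\limsup_\ve\cE^\ve[\xi+c]\le\liminf_n\cE^0[\xi_n+c']\le\limsup_n\cE^0[\xi_n+c']\le\liminf_\ve\cE^\ve[\xi+c''].
\end{equation}
The inequality in (ii) follows. Consequently the open intervals $(\underline Y[\xi+c],\overline Y[\xi+c])$ are disjoint, and only countably many are nonempty.

By \eqref{e:sand} and monotonicity, all limit points in (i) lie in the stated interval. Conversely, let $y$ belong to it and let $\delta>0$. For small $\ve$, \eqref{e:sand} gives $\cE^\ve[\xi-\delta]\le y+\delta$ and $\cE^\ve[\xi+\delta]\ge y-\delta$. By continuity, $|\cE^\ve[\xi+c]-y|\le\delta$ for some $|c|\le\delta$. A diagonal choice gives $c_\ve\to0$ with $\cE^\ve[\xi+c_\ve]\to y$. Finally, (iii) holds because $\xi_n=\xi$ in that case.
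\end{proof}

The counting argument in (ii) is the one used to show that level set flows \cite{EvS} generically do not fatten. It says nothing about a given $\xi$, which is the subject of the next section.

\section{Well-posedness for regular terminal values}\label{s:wp}

\subsection{A uniform Lipschitz estimate}

Assume (H0), and fix $\ve\ge0$, $M,L>0$ and $\theta\in(1-\alpha,1]$. Choose $\beta<\alpha/2$ and $\theta'<\theta$ such that
\[
\eta:=\beta+\theta'/2-1/2>0 .
\]
Let $\tau=h_{n_0}$ be small, $s\in[T-\tau,T)$ and $n\ge n_0$. In this subsection, constants do not depend on $\tau$, $s$ or $n$.

Let $\cC_n(s)$ be the set of cylinder functionals $\xi$ of level $n$ with $\|\xi\|\le M$ such that, for all $k\le n$,
\[
|\xi(x)-\xi(x')|\le L\big(\sqrt{h_k}+\max_j|x_j-x_j'|\big)^\theta\quad\text{if }x_j=x_j'\text{ for all }t_j\in\D_k .
\]
This set is convex, and $\cC_n(s)\subset\cC_{n+1}(s)$. Freezing the variables up to a time $t$ maps $\cC_n(s)$ into $\cC_n(t)$.

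Write $h=h_n$, so that the number of steps satisfies $m\le1/h$. For $\xi\in\cC_n(s)$, let $A_m=\xi$, and define $A_j(x_0,\dots,x_j)$ by the recursion \eqref{e:rec} with $\cT_j=\cT_{t_j,t_{j+1}}$ in place of $S$. Then $\cE^\ve_s[\xi]=u(s,x_0,A_0)$. Below, operators and local norms with index $j$ act on the variable $x_{j+1}$ and are evaluated at $x_j$. We write $\Delta A_j=A_{j+1}-A_j$, and similarly for other sequences. Define
\[
\kappa_j=D\cT_j(A_{j+1}),\qquad J_m=1,\qquad J_j=\kappa_jJ_{j+1},\qquad Q_j\chi=\kappa_j(J_{j+1}\chi)/J_j .
\]
Thus $J_j>0$ is the derivative of $A_j$ under constant shifts of $\xi$. The $Q_j$ are Markov kernels. Let $\E$ be the expectation that they generate from $x_0$, let $\E_j$ be the conditional expectation given $x_0,\dots,x_j$, and let $\|\cdot\|_{L^p}$ refer to $\E$. Finally, put
\[
G_j=1/J_j,\qquad q_j=\E_j\sum_{i\ge j}(\Delta G_i)^2,\qquad\sigma_j=|\Delta A_j|_2,\qquad\gamma_j=|\Delta G_j|_2 .
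\]
We shall propagate bounds of the form
\begin{equation}\label{e:boot}
|G_j-1|\le1/2,\qquad1+q_j\le\Lambda\qquad\text{for all $j$ and all }x_0,\dots,x_j .
\end{equation}
Under \eqref{e:boot} we have $|\Delta J_j|\le4|\Delta G_j|$. For small $\tau$, Lemma~\ref{l:T}(a) also gives
\begin{equation}\label{e:comp}
Q_j|\chi|\le C|\chi|_1,\qquad|\chi|_2^2\le CQ_j\chi^2+Ch^{10}\|\chi\|^2 .
\end{equation}
In particular $Q_j(|\Delta x_j|>h^{\theta'/(2\theta)})\le Ch^{10}$. Hence
\begin{equation}\label{e:size}
|\psi|\le\min\Big(2M,\ L\big(2\sqrt h+\max_j|\Delta x_j|\big)^\theta\Big)\quad\Longrightarrow\quad\|\psi\|_{L^4}\le Ch^{\theta'/2}.
\end{equation}

\begin{lemma}\label{l:energy}
Assume \eqref{e:boot}. Then $\E_j\sum_{i\ge j}(\sigma_i^2+\gamma_i^2)\le C\Lambda$ for all $j$. If moreover $\xi\in\cC_{n-1}(s)$, and $q_0'$ is the quantity $q_0$ computed on the grid of level $n-1$, then $q_0\le q_0'+C\tau^\beta\Lambda$.
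\end{lemma}

\begin{proof}
The bound for $\gamma$ follows from \eqref{e:comp}. By Lemma~\ref{l:T}(a),(b),
\[
Q_i\Delta A_i=\kappa_i\Delta A_i+\kappa_i(\Delta J_i\Delta A_i)/J_i=O(\tau^\beta\sigma_i^2+\gamma_i\sigma_i).
\]
For small $\tau$, \eqref{e:comp} then gives
\[
Q_iA_{i+1}^2-A_i^2=Q_i(\Delta A_i)^2+2A_iQ_i\Delta A_i\ge\sigma_i^2/C-C\gamma_i^2-Ch^{10}.
\]
Sum over $i\ge j$ and use $|A_i|\le M$ to obtain the first claim.

For the second claim, the flow property shows that $G$ and the law of the path at the coarse times are the same for both grids. Hence $q_0-q_0'=-2\E\sum_i\Delta G_{i-1}\Delta G_i$, where the sum is over the new points $t_i$. By Lemma~\ref{l:T}(c),
\[
Q_i\Delta G_i=G_i(\kappa_i1-1)=O\big(\tau^\beta(\sigma_i+\sigma_i^2)\big).
\]
Since $|\Delta G_{i-1}|\le1$, we get $|q_0-q_0'|\le C\tau^\beta\E\sum_i((\Delta G_{i-1})^2+\sigma_i^2)\le C\tau^\beta\Lambda$.
\end{proof}

The next lemma is the central estimate. Adding up the contributions of the $m$ steps directly would give the factor $h^{\beta-1}$. We obtain $h^{\beta-1/2}$.

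\begin{lemma}\label{l:der}
Assume \eqref{e:boot}. Let $\psi$ be a cylinder functional of level $n$ with $\|\psi\|\le2M$, and let a dot denote the derivative with respect to $\xi$ in the direction $\psi$. Then
\[
|\dot G_0|+|\dot q_0|\le C\Lambda^2h^{\beta-1/2}\big(\|\psi\|_{L^4}+h\big).
\]
\end{lemma}

\begin{proof}
Put $B=h^{\beta-1/2}\ge1$ and $\delta=\|\psi\|_{L^4}+h$.

\textbf{Step 1.} We estimate $\dot G$. Since $\dot A_j=\kappa_j\dot A_{j+1}$, we have $\dot A_j=J_jN_j$ with $N_j=\E_j\psi$. Set
\[
e_j=|\Delta N_j|_2+|N_j|(\sigma_j+\gamma_j),\qquad r_j=h^\beta+\sigma_j+\gamma_j ,
\]
so that $|\Delta\dot A_j|_2\le Ce_j$. The sequence $V_j=\dot J_j/J_j$ satisfies
\[
V_j=Q_jV_{j+1}+\ell_j,\qquad V_m=0,\qquad\ell_j=D^2\cT_j[\dot A_{j+1},J_{j+1}]/J_j .
\]
Write $\dot A_{j+1}=\dot A_j+\Delta\dot A_j$ and $J_{j+1}=J_j+\Delta J_j$, and apply Lemma~\ref{l:T}(b)--(d) to the four resulting terms. This gives
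\[
|\ell_j|\le C\big(|N_j|r_j\sigma_j+|N_j|r_j\gamma_j+r_je_j+e_j\gamma_j\big)\le Cr_je_j .
\]

We use three standard martingale inequalities \cite{Gar}. The first is Doob's inequality. The second bounds the conditional square function of a martingale in $L^4$ by its terminal value. The third is the energy inequality: if $a_i\ge0$ is adapted and $\E_j\sum_{i\ge j}a_i\le K$ for all $j$, then $\E(\sum a_i)^k\le k!K^k$. Together with \eqref{e:comp} and Lemma~\ref{l:energy}, they yield
\[
\Big\|\max_j|N_j|\Big\|_{L^4}+\Big\|\Big(\sum|\Delta N_j|_2^2\Big)^{1/2}\Big\|_{L^4}\le C\delta,\qquad\Big\|\sum(\sigma_j^2+\gamma_j^2)\Big\|_{L^4}\le C\Lambda .
\]
Since $mh^{2\beta}\le B^2$, H\"older's inequality gives
\begin{equation}\label{e:er}
\Big\|\Big(\sum e_j^2\Big)^{1/2}\Big\|_{L^{8/3}}\le C\delta\Lambda^{1/2},\qquad\Big\|\Big(\sum r_j^2\Big)^{1/2}\Big\|_{L^8}\le CB\Lambda^{1/2}.
\end{equation}
Therefore $\|\sum|\ell_j|\|_{L^2}\le CB\delta\Lambda$. Now $V_j+\sum_{i<j}\ell_i$ is the martingale with terminal value $\sum_i\ell_i$. It follows that
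\begin{equation}\label{e:V}
\Big\|\max_j|V_j|\Big\|_{L^2}+\Big(\E\sum(\Delta V_j)^2\Big)^{1/2}\le CB\delta\Lambda .
\end{equation}
This bounds $\dot G_0=-G_0V_0$.

\textbf{Step 2.} We estimate $\dot q$. Put $\chi_j=(\Delta G_j)^2+q_{j+1}-q_j$. Differentiating $q_j=Q_j[(\Delta G_j)^2+q_{j+1}]$ and using $\dot Q_j1=0$, we get
\[
\dot q_0=2\E\sum\Delta G_j\Delta\dot G_j+\E\sum\dot Q_j\chi_j .
\]
Here $\Delta\dot G_j=-G_{j+1}\Delta V_j-V_j\Delta G_j$. By \eqref{e:comp} and \eqref{e:V}, the absolute value of the first sum is at most
\[
C\Lambda^{1/2}\Big(\E\sum(\Delta V_j)^2\Big)^{1/2}+C\E\Big[\max_j|V_j|\sum\gamma_j^2\Big]\le CB\delta\Lambda^2 .
\]
The $\chi_j$ are the martingale differences of the random variable $\sum(\Delta G_j)^2$. Hence
\[
\E\sum\chi_j^2\le\E\Big(\sum(\Delta G_j)^2\Big)^2\le2\E\sum(\Delta G_j)^2(1+q_{j+1})\le2\Lambda^2 .
\]
As $\|\chi_j\|\le2\Lambda$, \eqref{e:comp} also gives $\E\sum|\chi_j|_2^2\le C\Lambda^2$. Finally,
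\[
\dot Q_j\chi_j=D^2\cT_j[\dot A_{j+1},J_{j+1}\chi_j]/J_j+Q_j(\Delta V_j\,\chi_j).
\]
By Lemma~\ref{l:T}(b),(d), the first term on the right is bounded by $C(|N_j|r_j+e_j)|\chi_j|_2$. The Cauchy--Schwarz inequality, \eqref{e:er} and \eqref{e:V} now give $\E\sum|\dot Q_j\chi_j|\le CB\delta\Lambda^2$.
\end{proof}

\begin{proposition}\label{p:lip}
There is $\tau=h_{n_0}$, depending only on $M,L,\theta$ and the constants in (H0), with the following property. For all $\ve\ge0$, $s\in[T-\tau,T)$, $n\ge n_0$ and $\xi\in\cC_n(s)$, we have $|G_j-1|\le1/4$ everywhere. Consequently, for cylinder functionals $\psi$ of level $n$,
\begin{equation}\label{e:lip}
\frac{d}{d\lambda}\Big|_{\lambda=0}\cE_s^\ve[\xi+\lambda\psi]=\mathsf k\,\E\psi,\qquad\mathsf k=\partial_cu(s,x_0,A_0)J_0\in[1/2,2].
\end{equation}
\end{proposition}

\begin{proof}
Let $\Theta_n$ and $\Lambda_n$ be the suprema of $|G_0-1|$ and $1+q_0$ over all $s$, $x_0$ and $\xi\in\cC_n(s)$. By freezing variables, they also bound $|G_j-1|$ and $1+q_j$. We prove by induction that
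\begin{equation}\label{e:ind}
\Theta_n\le\tfrac14-\tfrac182^{-\eta(n-n_0)/2},\qquad\Lambda_n\le\bar\Lambda_n:=2\cdot2^{\eta(n-n_0)/4}.
\end{equation}
For $n=n_0$ there is a single step and $J_0=1+O(\tau^\beta)$, so \eqref{e:ind} holds for small $\tau$.

Assume \eqref{e:ind} for $n$, and work on the grid of level $n+1$. For $\lambda\in[0,1]$ put
\[
\cC^\lambda(s)=(1-\lambda)\cC_n(s)+\lambda\cC_{n+1}(s).
\]
These sets increase with $\lambda$ and are stable under freezing. Let $\Theta(\lambda)$ and $\Lambda(\lambda)$ be the corresponding suprema. They are continuous in $\lambda$, because $G_0$ and $q_0$ are uniformly Lipschitz in $\xi$ when $n$ is fixed. We have $\Theta(0)=\Theta_n$, and Lemma~\ref{l:energy} gives $\Lambda(0)\le\Lambda_n+C\tau^\beta\Lambda(0)$. Thus $\Lambda(0)\le(1+C\tau^\beta)\bar\Lambda_n$.

Suppose that, for some $\lambda$,
\begin{equation}\label{e:sup}
\Theta(\lambda)\le1/2,\qquad\Lambda(\lambda)\le\bar\Lambda_{n+1}.
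\end{equation}
Let $\xi=(1-\lambda)\xi'+\lambda\xi''$ with $\xi'\in\cC_n(s)$ and $\xi''\in\cC_{n+1}(s)$. Define $\hat\xi\in\cC_n(s)$ by substituting $x_{j+1}$ for $x_j$ in $\xi''$ at each $j\ge1$ with $t_j\notin\D_n$. The difference $\psi=\xi''-\hat\xi$ satisfies the hypothesis of \eqref{e:size}. The segment
\[
(1-\lambda)\xi'+\lambda\hat\xi+\lambda'\psi,\qquad0\le\lambda'\le\lambda,
\]
lies in $\cC^\lambda(s)$ and joins a point of $\cC^0(s)$ to $\xi$. By Lemma~\ref{l:der}, $G_0$ and $q_0$ change along it by at most $C\bar\Lambda_{n+1}^2h_{n+1}^\eta\le C\tau^\eta2^{-\eta(n-n_0)/2}$. Hence
\[
\Theta(\lambda)\le\Theta_n+C\tau^\eta2^{-\eta(n-n_0)/2},\qquad\Lambda(\lambda)\le(1+C\tau^\beta)\bar\Lambda_n+C\tau^\eta .
\]
Choose $\tau$ so that $C\tau^\eta\le\frac18(1-2^{-\eta/2})$ and $1+C\tau^\beta+C\tau^\eta<2^{\eta/4}$. Then \eqref{e:sup} holds at $\lambda=0$, and whenever it holds it holds strictly. By continuity it holds at $\lambda=1$, and the last display gives \eqref{e:ind} for $n+1$. Formula \eqref{e:lip} follows from $\dot A_0=J_0\E\psi$.
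\end{proof}

\subsection{Local well-posedness}

We can now prove the pathwise result.

\begin{theorem}\label{t:loc}
Assume (H0), and let $\xi$ be $\theta$-regular with constant $L$, where $\theta>1-\alpha$. There is $\tau>0$, depending only on $\|\xi\|,L,\theta$ and the constants in (H0), such that the following hold for all $s\in[T-\tau,T)$ and all $\omega$.
\begin{itemize}
\item[(i)] The BSDE is well posed at $(s,\omega)$, and $Y_s(\omega)$ is continuous in $(s,\omega)$. For every $\theta'<\theta$ we have $|Y_s-\cE_s^0[\xi_n]|\le Ch_n^{\theta'/2}$.
\item[(ii)] For all $\ve>0$ and all Borel $\xi'$ with $\|\xi'-\xi\|\le1$,
\[
|\cE^\ve_s[\xi']-\cE_s^\ve[\xi]|\le2\|\xi'-\xi\| .
\]
If in addition $\xi'\ge\xi$, then $\cE^\ve_s[\xi']-\cE_s^\ve[\xi]\ge\frac12\inf(\xi'-\xi)$.
\end{itemize}
In particular, under (H1), almost surely (i) holds simultaneously for all $\theta$-regular $\xi$ with $\theta>1-\alpha_*$.
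\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:lip} with $M=\|\xi\|+1$. By \eqref{e:reg}, $\xi_n+c\in\cC_n(s)$ for $|c|\le1$. So \eqref{e:lip} gives
\begin{equation}\label{e:shift}
\tfrac12\le\partial_c\,\cE^\ve_s[\xi_n+c]\le2\qquad(\ve\ge0,\ |c|\le1).
\end{equation}
For $\ve>0$, let $n\to\infty$ and use monotonicity to obtain (ii).

The segment from $\xi_n$ to $\xi_{n+1}$ lies in $\cC_{n+1}(s)$, and $\xi_{n+1}-\xi_n$ satisfies the hypothesis of \eqref{e:size}. That implication is valid for every $\theta'<\theta$. Hence $|\cE^0_s[\xi_{n+1}]-\cE_s^0[\xi_n]|\le Ch_n^{\theta'/2}$, and $\cE^0_s[\xi_n](\omega)$ converges uniformly at the stated rate. Each term is continuous in $(s,\omega)$ by Remark~\ref{r:cont}. By \eqref{e:shift}, the limit equals both $\overline Y_s$ and $\underline Y_s$. The last assertion follows from Proposition~\ref{p:H0}.
\end{proof}

\subsection{Global well-posedness}

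The constant $L$ may grow as one goes back in time, so Theorem~\ref{t:loc} cannot be iterated. We instead combine it with a random shift of the noise.

\begin{Htwo}
There is a smooth function $e=e(t)$, equal to $1$ on $[-1,T+1]$, such that the laws of $\zeta+\lambda e$ and $\zeta$ are equivalent for every $\lambda\in\R$.
\end{Htwo}

By the Cameron--Martin theorem, the noises of Example~\ref{x:noise} satisfy (H2) for every $T$.

\begin{theorem}\label{t:glob}
Assume (H1), (H2) and $g>0$. Let $\xi$ be $\theta$-regular with $\theta>1-\alpha_*$. For every $s\in[0,T)$ and $\omega\in\Omega$, the BSDE \eqref{e:BSDE} is almost surely well posed at $(s,\omega)$. Consequently, as $\ve\to0$, the renormalized solutions $Y^\ve_s=\cE^\ve_s[\xi](W)$ converge in probability to $Y_s(W)$, and the limit does not depend on the mollifier.
\end{theorem}

\begin{proof}
Fix $\alpha\in(1-\theta,\alpha_*)$ and a sequence $\ve\to0$ as in Proposition~\ref{p:H0}.

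\textbf{Step 1.} Let $\lambda>0$, and suppose that both $F_\ve$ and $F_\ve'=F_\ve+\lambda g$ satisfy (H0). We mark objects associated with $F'_\ve$ by a prime, and claim that
\begin{equation}\label{e:push}
\overline Y_s[\xi](\omega)\le\underline Y'_s[\xi](\omega).
\end{equation}
Take $\tau$ from Theorem~\ref{t:loc} for $F_\ve$, and a dyadic time $s_0$ with $s\vee(T-\tau)<s_0<T$. Let $\ve>0$, $|c|\le1$ and $n$ be large. Let $v(t,x;c)$ be the solution of \eqref{e:PDE} that appears on each grid interval in the recursion \eqref{e:rec} for $\xi_n+c$. We suppress its dependence on the frozen variables. Its values lie in a fixed compact set, on which $g\ge g_0>0$. Proposition~\ref{p:lip}, applied at the base point $(t,x)$, gives $\partial_cv\le2$ for $t\ge s_0$.

Put $\delta=\min(1,\lambda g_0(T-s_0)/4)$. Let $c(t)$ equal $\delta$ on $[s,s_0]$ and decrease linearly to $-\delta$ on $[s_0,T]$. The function $\tilde v(t,x)=v(t,x;c(t))$ satisfies
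\[
-\partial_t\tilde v-\tfrac12\Delta\tilde v-F_\ve(t,x,\tilde v,\nabla\tilde v)=-c'(t)\partial_cv\le\frac{4\delta}{T-s_0}\le\lambda g(\tilde v).
\]
Thus $\tilde v$ is a subsolution for $F'_\ve$ with terminal value $\xi_n-\delta$. The comparison principle on each grid interval yields $\cE_s^\ve[\xi_n+\delta]\le(\cE')^\ve_s[\xi_n-\delta]$. Since $\delta$ does not depend on $n$ or $\ve$, we may let $n\to\infty$, and \eqref{e:sand} gives \eqref{e:push}.

\textbf{Step 2.} Fix a Borel set of noise realizations, of full measure, on which (H0) holds. Let $\mathcal N$ be its subset on which $\underline Y_s(\omega)<\overline Y_s(\omega)$. The counterterms are deterministic, so replacing $\zeta$ by $\zeta+\lambda e$ adds $\lambda g$ to the generator. By \eqref{e:push}, different values of $\lambda$ with $\zeta+\lambda e\in\mathcal N$ give disjoint nonempty intervals $(\underline Y_s,\overline Y_s)$. Hence, for each $\zeta$, there are only countably many such $\lambda$. By Fubini's theorem, the event $\{\zeta+\lambda e\in\mathcal N\}$ is null for almost every $\lambda$. By (H2), $\mathcal N$ is null.

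Every sequence $\ve\to0$ has a subsequence as above, and $Y$ depends only on $S^0$. Theorem~\ref{t:ext}(i) and Fubini's theorem in $\omega$ give the last assertion.
\end{proof}

\begin{remark}
A term $q(Y)|Z|^2$ of generalized KPZ type, with $q\in C_c^\infty$, may be added to \eqref{e:BSDE}. Choose an increasing $\Upsilon$ with $\Upsilon''=2q\Upsilon'$. By It\^o's formula, $\Upsilon(Y)$ solves an equation of the form \eqref{e:BSDE} with $C_b^\infty$ coefficients. The well-posedness statements therefore remain valid when the counterterms are transported by $\Upsilon^{-1}$.
\end{remark}

\section{Non-uniqueness}\label{s:sharp}

In this section $\zeta$ is a noise from Example~\ref{x:noise}, $f=b=0$, and $g$ is not constant. We work with $\ve=0$, and constants may depend on the realization of $\zeta$. Fix $\theta\in(0,1-\alpha_*)$ and $\nu>0$ with
\[
\theta+\alpha_*+4\nu\le1,\qquad6\nu\le\theta,\qquad10\nu\le\alpha_* .
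\]
Put $\beta=\alpha_*/2-\nu$ and take $\alpha\in(2\beta,\alpha_*)$. For a mesh $h$ we write $\iota=h^{\alpha_*/2+\nu}$.

Since $g$ is bounded and not constant, $g''(c_*)\ne0$ for some $c_*$. Hence there are a deterministic compact interval $\mathcal J$ centered at $c_*$, a deterministic $\lambda_0>0$ and a random $\tau>0$ such that
\[
|g''(u)\partial_cu|\ge2\lambda_0\quad\text{on }[T-\tau,T]\times\R^d\times\mathcal J .
\]
We take $M$ with $\mathcal J\subset[-M,M]$, and $\tau$ small enough for Lemma~\ref{l:T}.

\subsection{Reading the solution from the path}

We first show that each step of the path carries information of order $\iota$ about the parameter $c$.

\begin{lemma}\label{l:nd}
Almost surely, the following holds for all small $h=h_n$ and all $s\in\D_n\cap[T-\tau,T)$. For $x\in\R^d$ and $c\in\mathcal J$ there is $\chi=\chi_{s,x,c}\in C_b$ with $\|\chi\|\le C$ such that the kernels $\kappa^w=D\cT_{s,s+h}(w)$ satisfy
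\[
\kappa^c\chi(x)=0,\qquad\partial_w\kappa^w\chi(x)\big|_{w=c}=\iota .
\]
Moreover, $\chi_{s,x,c}(x+z)$ is periodic in $x$ and uniformly continuous in $(x,c,z)$.
\end{lemma}

\begin{proof}
Put $t=s+h$ and $\chi_j(y)=\sin(j(y-x)_1/\sqrt h)$ for $1\le j\le N$, where $N$ is chosen below. Note that $P_h\chi_j(x)=0$. Let
\[
I_j=\langle\zeta,k_j\rangle,\qquad k_j(r,y)=\mathbf 1_{(s,t)}(r)\,p_{r-s}(y-x)\,P_{t-r}\chi_j(y).
\]

\textbf{Step 1.} We expand $\kappa^c\chi_j$. Write $v=u(t,\cdot,c)$ and $v_1=\partial_cu(t,\cdot,c)$. Then
\[
\kappa^c\chi_j(x)=DS_{s,t}(v)[v_1\chi_j](x)/\partial_cu(s,x,c).
\]
By \eqref{e:Hol} and \eqref{e:loc1}, freezing $v$ and $v_1$ at the point $x$ changes $(DS_{s,t}(v)-P_h)[v_1\chi_j](x)$ by $O(h^{2\beta})$. Also, the numerator is $O(h^\beta)$ and the denominator is $v_1(x)+O(h^\beta)$. The expansion \eqref{e:first} of Appendix~\ref{s:app} therefore gives
\[
\kappa^c\chi_j(x)=\frac{P_h(v_1\chi_j)(x)}{v_1(x)}+g'(v(x))I_j+O(h^{2\beta}).
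\]
All derivatives of the remainder in $c$ are bounded. By interpolation,
\[
\partial_c\kappa^c\chi_j(x)=H_j+O(h^{2\beta-\nu})=H_j+o(\iota),\qquad H_j=H_j^0+\Gamma I_j ,
\]
where $H^0_j=\partial_c\{P_h(v_1\chi_j)(x)/v_1(x)\}$ and $\Gamma=g''(v(x))v_1(x)$. These two quantities are defined for all $t\le T$, since $v_1>0$. They are determined by the noise on any neighborhood of $[t,T]$, because they are limits of the corresponding mollified quantities.

\textbf{Step 2.} We show that the vector $H$ is rarely small. For $s=0$, $x=0$ and $h=1$, the functions $k_j=p_r(y)e^{-j^2(1-r)/2}\sin(jy_1)$ are linearly independent on $\mathcal O=(\frac13,\frac23)\times B(0,1)$. Let $e_1,\dots,e_N\in C^\infty_c(\mathcal O)$ be a dual family. In general, let $e_l^h$ be the periodization of $h^{\alpha_*/2-1}e_l((r-s)/h,(y-x)/\sqrt h)$. By scaling, the $e_l^h$ are bounded in the Cameron--Martin norm, and $\langle e^h_l,k_j\rangle=h^{\alpha_*/2}(\delta_{jl}+o(1))$.

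Write $\zeta=\sum_lX_le^h_l+\zeta'$ with $X$ Gaussian and independent of $\zeta'$. The covariance of $X$ is the inverse of the Cameron--Martin Gram matrix of the $e^h_l$, so the density of $X$ is bounded uniformly in $h$. The $e_l^h$ vanish near $[t,T]$, so $H^0$ and $\Gamma$ are functions of $\zeta'$. Conditioning on $\zeta'$, we get, with a deterministic $C$,
\[
\operatorname{Prob}\big(|\Gamma|\ge\lambda_0,\ |H|\le3\iota\big)\le Ch^{N\nu}.
\]

\textbf{Step 3.} By \eqref{e:Hol}, $H^0$ and $\Gamma$ are $\alpha/2$-H\"older in $(x,c)$, uniformly in $h$. The same holds for $I_j$, by \eqref{e:I} with exponent $\alpha/2$ applied to differences of translates of $\zeta$. Take a net of spacing $h^{2/\alpha}$ in $\mathbb T^d\times\mathcal J$, and choose $N$ with $N\nu>2+2(d+1)/\alpha$. A union bound over the net and over $s$, followed by the Borel--Cantelli lemma, shows that $|H|\ge2\iota$ everywhere for all small $h$. So the vector $b_j=\partial_c\kappa^c\chi_j(x)$ has length at least $\iota$. Put
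\[
\tilde\chi=\iota\sum_jb_j\chi_j\Big/\sum_jb_j^2,\qquad\chi=\tilde\chi-\kappa^c\tilde\chi(x).
\]
The coefficients are continuous in $(x,c)$ and periodic in $x$, and $\kappa^w1=1$. This proves the lemma.
\end{proof}

The next lemma produces a terminal value that depends only weakly on the initial value of the solution. Read backwards in time, this is an amplification.

\begin{lemma}\label{l:amp}
Fix $R\ge2$. Almost surely, the following holds for all small $h=h_n$, with $a=h^{\theta/2}$. Let $I\subset[T-\tau,T]$ have endpoints in $\D_n$ and length at least $h^\nu$. For $c\in\mathcal J$ and $|w-c|\le a$, there is a function $\Phi_I(c,w)$ of the path on $\D_n\cap I$, uniformly continuous in all its arguments, such that
\[
|\Phi_I(c,w)-c|\le3a,\qquad|\partial_w\Phi_I(c,w)|\le2/R .
\]
If $c$ and $w$ are cylinder functionals determined by the path up to time $\min I$, then
\begin{equation}\label{e:same}
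\cE^0_s[\Phi_I(c,w)]=\cE_s^0[w]\qquad\text{for }s\le\min I .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\psi\in C_b^\infty(\R)$ with $|\psi|\le2$, $0\le\psi'\le1-1/R$ and $\psi(z)=(1-1/R)z$ on $[-1,1]$. For $\sigma\in[0,1]$ and $|r|\le2$, define $\Pi(\sigma,z,r)$ by
\[
\Pi=\psi\big(z+(1-\sigma)\Pi\big)+r .
\]
This function has bounded derivatives of all orders, and it solves the Burgers equation $\partial_\sigma\Pi+\Pi\partial_z\Pi=0$. Moreover $\partial_r\Pi\ge1$, $\Pi(1,z,r)=\psi(z)+r$, and $\Pi(0,0,r)=Rr$ for $|r|\le1/R$.

Let $t_0<\dots<t_m$ be the points of $\D_n\cap I$, and put $\mu=1/(ma\iota)$. Since $m\ge h^{\nu-1}$, the choice of $\nu$ gives
\begin{equation}\label{e:par}
\mu^2+\mu a^2h^\beta+m^{-2}\le3h^\nu/m .
\end{equation}
Define $z_0=0$ and $z_{j+1}=z_j+\mu\chi(x_{j+1})$, where $\chi=\chi_{t_j,x_j,c}$. Define the error $e_j(r)$, a function of $x_0,\dots,x_j$, by
\[
\cT_{t_j,t_{j+1}}\Big[c+a\Pi\big(\tfrac{j+1}m,z_j+\mu\chi,r\big)\Big](x_j)=c+a\Pi\big(\tfrac jm,z_j,r\big)+ae_j(r).
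\]
We expand $\cT$ around the constant $c+a\Pi$, where $\Pi$ and its derivatives are now evaluated at $(\frac{j+1}m,z_j,r)$. The left side equals
\[
c+a\Pi+a\mu\,\partial_z\Pi\;\kappa^{c+a\Pi}\chi(x_j)+O(a\mu^2).
\]
By Lemmas~\ref{l:nd} and \ref{l:T}(e), $\kappa^{c+a\Pi}\chi(x_j)=\iota a\Pi+O(a^2h^\beta)$. Since $\mu a\iota=1/m$, the Burgers equation and \eqref{e:par} yield $|e_j|\le Ch^\nu/m$. All derivatives of $e_j$ in $r$ are bounded, so interpolation gives $|e_j'|\le Ch^{\nu/2}/m$.

We now remove the error by adjusting $r$. Put $r_0=(w-c)/(Ra)$, and define $r_{j+1}$ by
\[
\Pi\big(\tfrac jm,z_j,r_{j+1}\big)+e_j(r_{j+1})=\Pi\big(\tfrac jm,z_j,r_j\big).
\]
Since $\partial_r\Pi\ge1$, we have $|r_{j+1}-r_j|\le Ch^\nu/m$ and $\partial r_{j+1}/\partial r_j=1+O(h^{\nu/2}/m)$. For small $h$ this gives $|r_j|\le1$ and $|\partial r_m/\partial r_0|\le2$. The number $r_{j+1}$ does not depend on $x_{j+1}$. Therefore $A_j=c+a\Pi(\frac jm,z_j,r_j)$ satisfies $A_j=\cT_{t_j,t_{j+1}}A_{j+1}$ exactly, and $A_0=w$.

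Set $\Phi_I=A_m=c+a(\psi(z_m)+r_m)$. The two bounds follow. Identity \eqref{e:same} holds because $\cT$ fixes constants. Each step of the recursion is a continuous function of $(x_j\bmod\mathbb Z^d,c,z_j,r_j)$ on a compact set. Together with Lemma~\ref{l:nd}, this gives uniform continuity.
\end{proof}

\subsection{The counterexamples}

\begin{theorem}\label{t:sharp}
Let $\zeta$ be a noise from Example~\ref{x:noise}, let $f=b=0$, and let $g\in C_b^\infty$ be non-constant. Almost surely, the following hold.
\begin{itemize}
\item[(i)] For every $\theta\in(0,1-\alpha_*)$ there is a $\theta$-regular $\xi$ such that $\underline Y_s[\xi](\omega)<\overline Y_s[\xi](\omega)$ for all $s<T$ and all $\omega$.
\item[(ii)] There are $T_*\in(0,T)$ and a $1$-regular $\xi$ such that $\underline Y_s[\xi](\omega)<\overline Y_s[\xi](\omega)$ for all $s<T_*$ and all $\omega$.
\end{itemize}
\end{theorem}

\begin{proof}
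It suffices to treat a sequence of values of $\theta$ increasing to $1-\alpha_*$, so we fix one of them. Choose an integer $\ell$ with $\ell\nu\ge2$ and $2^{\ell\theta/2}\ge6$. Put $R=2^{\ell+1}$ and $a_k=h_{\ell k}^{\theta/2}$. Then $2^{-\ell}a_k\le a_{k+1}\le a_k/6$. Let $T_*\in(T-\tau,T]$ be dyadic, and let $k_0$ be large.

\textbf{Step 1.} For $k\ge k_0$, let $\Phi_k$ be the map of Lemma~\ref{l:amp} for the interval $[T_*-h_k,T_*-h_{k+1}]$ and the mesh $h_{\ell k}$. It is $2^{-\ell}$-Lipschitz in $w$. Define
\[
c_{k_0}=c_*,\qquad c_{k+1}=\Phi_k(c_k,c_k).
\]
Then $|c_{k+1}-c_k|\le3a_k$. So the $c_k$ stay in $\mathcal J$ and converge uniformly to some $\xi^*\in UC_b$, with $|\xi^*-c_k|\le Ca_k$. The functional $c_k$ depends only on the path on $\D_{\ell(k-1)}$. Suppose that $\omega=\omega'$ on $\D_n$ with $\ell(k-1)\le n<\ell k$. Then $|\xi^*(\omega)-\xi^*(\omega')|\le Ca_k\le Ch_n^{\theta/2}$. Hence $\xi^*$ is $\theta$-regular.

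Given $s<T_*$, choose $k_1\ge k_0$ with $s<T_*-h_{k_1}$. Put
\[
w^\pm_{k_1}=c_{k_1}\pm a_{k_1},\qquad w^\pm_{k+1}=\Phi_k(c_k,w^\pm_k).
\]
By induction $|w_k^\pm-c_k|\le a_k$, so both sequences converge uniformly to $\xi^*$. By \eqref{e:same}, the numbers $y^\pm=\cE^0_s[w_k^\pm](\omega)$ do not depend on $k$. Moreover $y^-<y^+$. Indeed, on a fine grid the derivative of $\cE^0_s[c_{k_1}+c]$ in $c$ is the mass of a finite product of positive kernels, each of mass at least $1/2$. By monotonicity,
\[
\underline Y_s[\xi^*](\omega)\le y^-<y^+\le\overline Y_s[\xi^*](\omega).
\]
Taking $T_*=T$ proves (i).

\textbf{Step 2.} Now let $T_*<T$. We use the time after $T_*$ to make $\xi^*$ more regular. Let $\Phi'_k$ be the map of Lemma~\ref{l:amp} for the interval $[T_*+h_{k+1},T_*+h_k]$ and the mesh $h_{\ell k}$. Put
\[
\Psi_k=\Phi'_k(c_{k+1},\cdot),\qquad B_k=[c_{k+1}-a_k,c_{k+1}+a_k].
\]
For $w\in B_k$ we have $|\Psi_k(w)-c_k|\le6a_k\le a_{k-1}$. So $\Psi_k$ maps $B_k$ into $B_{k-1}$, with Lipschitz constant $2^{-\ell}$. For each path, the intervals $\Psi_{k_0}\circ\dots\circ\Psi_k(B_k)$ are nested and have length at most $C2^{-\ell k}$. Let $\xi$ be their common point.

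The functional $\Psi_{k_0}\circ\dots\circ\Psi_k(c_{k+1})$ is uniformly continuous, depends only on the path on $\D_{\ell k}$, and is within $Ch_{\ell k}$ of $\xi$. Hence $\xi$ is $1$-regular. The cylinder functionals $\Psi_{k_0}\circ\dots\circ\Psi_k(w^\pm_{k+1})$ also converge uniformly to $\xi$. By repeated use of \eqref{e:same}, their images under $\cE^0_s$ are $y^\pm$. We conclude as in Step~1.
\end{proof}

\begin{remark}
By Theorem~\ref{t:ext}(i), for these terminal values the renormalized solutions can be made to converge to any point of a nondegenerate interval, by adding to $\xi$ constants that tend to zero. The terminal values depend on the noise. Since Theorem~\ref{t:sharp} allows $g>0$, the null set in Theorem~\ref{t:glob} must depend on $\xi$. For space-time white noise the critical exponent is $\theta=1/2$. Sharpness refers to the classes \eqref{e:reg}; we do not claim that $1-\alpha_*$ is optimal within the smaller classes of H\"older functionals.
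\end{remark}

\appendix
\section{Some facts from the theory of regularity structures}\label{s:app}

\begin{proof}[Proof of Proposition~\ref{p:H0}]
Reverse time, and pass to a subsequence along which the models converge almost surely for a sequence of irrational $\alpha\uparrow\alpha_*$. Fix one such $\alpha$, and take $\gamma$ slightly larger than $2-\alpha$. Let $\mathcal D=\mathcal D^{\gamma,0}$ be the space of function-like singular modelled distributions \cite[Definition~6.2]{Hai} on a time interval of length $h$. We use the supremum of its norms over unit boxes in space. The models are periodic and the estimates quoted below are local, apart from a smooth part of the heat kernel with Gaussian decay. They therefore apply to bounded data that are not periodic.

Since $\|\partial^kP_t\phi\|\le Ct^{-|k|/2}\|\phi\|$, the Taylor lift $\phi\mapsto\mathsf P\phi$ of the heat flow is bounded from $C_b$ to $\mathcal D$. The equation reads
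\[
U=\mathsf P\phi+\mathcal N(U),\qquad\mathcal N(U)=\mathcal G\big(\hat f(U)+\hat b(U)\cdot\nabla U+\hat g(U)\Xi\big),
\]
where $\mathcal G$ is abstract integration against the heat kernel from the initial time. We use two results of \cite{Hai}.
\begin{itemize}
\item By Propositions~6.12, 6.13 and 6.15 there, the argument of $\mathcal G$ is a map from $\mathcal D$ to $\mathcal D^{\gamma+\alpha-2,\alpha-2}$ that is bounded and Lipschitz on bounded sets.
\item By Theorem~7.1 and Lemma~7.3 there, $\mathcal G$ maps the latter space to $\mathcal D$ with norm $O(h^{\alpha/2})$.
\end{itemize}
All these maps are locally Lipschitz in the model. Taylor's formula shows that $U\mapsto\hat g(U)$ is smooth, with derivatives $\widehat{g^{(k)}}(U)V_1\cdots V_k$, and similarly for $f$ and $b$. So every derivative of $\mathcal N$ is $O(h^{\alpha/2})$ on bounded sets.

By the implicit function theorem, for $h\le h_0(M)$ the fixed point depends smoothly on $\phi$. Moreover, $U-\mathsf P\phi$ and all its derivatives in $\phi$ are $O(h^{\alpha/2})$. The solution is the coefficient of $\mathbf 1$ in $U$. This proves \eqref{e:H0}, and the convergence as $\ve\to0$, for $h\le h_0(M)$.

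For $\ve>0$, the main result of \cite{BCCH} identifies this solution with the classical solution of \eqref{e:PDE} for the generator \eqref{e:F}. The counterterm is a finite sum over trees of negative degree. The degree of a tree exceeds $-2$ by more than the total order of the derivatives of $v$ in its counterterm. Hence $\mathfrak c_\ve$ is affine in $z$, with $C_b^\infty$ coefficients.

For long intervals we use the argument of \cite{ES,SS}. Translating $f,b,g$ does not change their norms. So there is $h_1>0$ such that $\|S^\ve_{s,t}c-c\|\le1$ for all constants $c$ and all $t-s\le h_1$. The comparison principle then gives $\|S^\ve_{s,t}\phi\|\le\|\phi\|+1+T/h_1$. Composing a bounded number of short steps proves (H0).
\end{proof}

We finally record the expansion used in Lemma~\ref{l:nd}. Let $f=b=0$ and let $\phi=c$ be constant. The derivative $V$ of $U$ in the direction $\chi$ solves $V=\mathsf P\chi+\mathcal G(\widehat{g'}(U)V\Xi)$. In $\mathcal D$ we have $U=c+O(h^{\alpha/2})$ and $V=\mathsf P\chi+O(h^{\alpha/2}\|\chi\|)$. Substituting these bounds, and returning to the original direction of time, we obtain
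\begin{equation}\label{e:first}
DS^0_{s,t}(c)\chi(x)=P_h\chi(x)+g'(c)\,\mathcal I\chi(x)+O(h^\alpha\|\chi\|),
\end{equation}
where $\mathcal I\chi(x)=\int_s^t\!\int p_{r-s}(y-x)P_{t-r}\chi(y)\,\zeta(r,y)\,dy\,dr$ is the reconstruction of $\mathcal G(\mathsf P\chi\,\Xi)$. This term involves only the symbols $X^k\Xi$ and is linear in $\zeta$. The bound on $\mathcal G$ therefore gives, for every $\alpha\in(0,1)$,
\begin{equation}\label{e:I}
\|\mathcal I\chi\|\le Ch^{\alpha/2}\|\zeta\|_{C^{\alpha-2}}\|\chi\| ,
\end{equation}
where $C^{\alpha-2}$ is the parabolic H\"older space over a bounded time interval.

\begin{thebibliography}{99}

\bibitem{AKQ} T. Alberts, K. Khanin, and J. Quastel. The continuum directed random polymer. \emph{J. Stat. Phys.}, 154:305--326, 2014.

\bibitem{AB} S. A. Almada Monter and A. Budhiraja. Infinite dimensional forward-backward stochastic differential equations and the KPZ equation. \emph{Electron. J. Probab.}, 19, 2014.

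\bibitem{BPSV} D. Becherer, N. Perkowski, Y. Sun, and C. Villanueva Mariz. Viscosity solutions for singular HJB equations: BSDE representations and stochastic control. arXiv:2609.13828, 2026.

\bibitem{BCCH} Y. Bruned, A. Chandra, I. Chevyrev, and M. Hairer. Renormalising SPDEs in regularity structures. \emph{J. Eur. Math. Soc.}, 23:869--947, 2021.

\bibitem{BHZ} Y. Bruned, M. Hairer, and L. Zambotti. Algebraic renormalisation of regularity structures. \emph{Invent. Math.}, 215:1039--1156, 2019.

\bibitem{CC} G. Cannizzaro and K. Chouk. Multidimensional SDEs with singular drift and universal construction of the polymer measure with white noise potential. \emph{Ann. Probab.}, 46:1710--1763, 2018.

\bibitem{CH} A. Chandra and M. Hairer. An analytic BPHZ theorem for regularity structures. arXiv:1612.08138, 2016.

\bibitem{DF} J. Diehl and P. K. Friz. Backward stochastic differential equations with rough drivers. \emph{Ann. Probab.}, 40:1715--1758, 2012.

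\bibitem{DZ} J. Diehl and J. Zhang. Backward stochastic differential equations with Young drift. \emph{Probab. Uncertain. Quant. Risk}, 2: Paper No. 5, 2017.

\bibitem{ES} S. Esquivel and F. Schwarzfischer. A priori bounds for the generalized parabolic Anderson model in the full subcritical regime. arXiv:2608.22911, 2026.

\bibitem{EvS} L. C. Evans and J. Spruck. Motion of level sets by mean curvature. I. \emph{J. Differential Geom.}, 33:635--681, 1991.

\bibitem{FSZZ} P. K. Friz, J. Song, H. Zhang, and K. Zhang. Rough backward stochastic differential equations. arXiv:2609.06606, 2026.

\bibitem{GGH} S. Ganguly, V. Ginsburg, and Z. Himwich. Temperature chaos in directed polymers. arXiv:2607.18194, 2026.

\bibitem{Gar} A. M. Garsia. \emph{Martingale Inequalities: Seminar Notes on Recent Progress}. W. A. Benjamin, 1973.

\bibitem{GP} M. Gubinelli and N. Perkowski. KPZ reloaded. \emph{Comm. Math. Phys.}, 349:165--269, 2017.

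\bibitem{Hai} M. Hairer. A theory of regularity structures. \emph{Invent. Math.}, 198:269--504, 2014.

\bibitem{HP} M. Hairer and \'E. Pardoux. A Wong--Zakai theorem for stochastic PDEs. \emph{J. Math. Soc. Japan}, 67:1551--1604, 2015.

\bibitem{HS} M. Hairer and R. Steele. The BPHZ theorem for regularity structures via the spectral gap inequality. \emph{Arch. Ration. Mech. Anal.}, 248, 2024.

\bibitem{Ham} R. S. Hamilton. A matrix Harnack estimate for the heat equation. \emph{Comm. Anal. Geom.}, 1:113--126, 1993.

\bibitem{IR} E. Issoglio and F. Russo. A Feynman--Kac result via Markov BSDEs with generalised drivers. \emph{Bernoulli}, 26:728--766, 2020.

\bibitem{Kob} M. Kobylanski. Backward stochastic differential equations and partial differential equations with quadratic growth. \emph{Ann. Probab.}, 28:558--602, 2000.

\bibitem{PP90} \'E. Pardoux and S. Peng. Adapted solution of a backward stochastic differential equation. \emph{Systems Control Lett.}, 14:55--61, 1990.

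\bibitem{PP92} \'E. Pardoux and S. Peng. Backward stochastic differential equations and quasilinear parabolic partial differential equations. In \emph{Lect. Notes Control Inf. Sci.} 176, pages 200--217. Springer, 1992.

\bibitem{PP94} \'E. Pardoux and S. Peng. Backward doubly stochastic differential equations and systems of quasilinear SPDEs. \emph{Probab. Theory Related Fields}, 98:209--227, 1994.

\bibitem{Peng} S. Peng. Nonlinear expectations and nonlinear Markov chains. \emph{Chinese Ann. Math. Ser. B}, 26:159--184, 2005.

\bibitem{SS} J. Sauer and R. Steele. Pathwise global-in-time existence for the generalised KPZ equation in the full subcritical regime. arXiv:2609.09096, 2026.

\bibitem{SSZ} J. Song, X. Song, and Q. Zhang. Nonlinear Feynman--Kac formulas for stochastic partial differential equations with space-time noise. \emph{SIAM J. Math. Anal.}, 51:955--990, 2019.

\bibitem{SZZ1} J. Song, H. Zhang, and K. Zhang. Backward stochastic differential equations with nonlinear Young drivers I. arXiv:2504.18632, 2025.

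\bibitem{SZZ2} J. Song, H. Zhang, and K. Zhang. Backward stochastic differential equations with nonlinear Young drivers II. arXiv:2509.05183, 2025.

\end{thebibliography}
\end{document}
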